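# Termination Analysis of Probabilistic Binary Sessions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probabilistic session types of Inverso, Melgratti, Padovani, Trubiani and Tuosto predict the probability that a session succeeds, provided that the system terminates almost surely. We determine what these types can say about termination itself. For well-typed programs with unrestricted recursion, process creation and delegation, finiteness of the expected running time is decidable in polynomial time. When that time is finite, expected costs can be computed exactly within the same bound. For the same programs, almost-sure termination is $\Pi^0_2$-complete, as it is for probabilistic Turing machines, and neither the termination probability nor the success probability can be approximated. We also show that typability is complete for the existential theory of the reals.

## 1 Introduction

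A session type [14] lists the messages that two processes may exchange over a private channel. Inverso, Melgratti, Padovani, Trubiani and Tuosto [15] attach probabilities to the choices in such a type, so that it becomes a finite Markov chain. For instance,

$$!\circ.(\circ\oplus_p\circ) \tag{1.1}$$

could be the type of a dispatcher that wakes a worker with an empty message and then orders it either to stop, with probability $p$, or to split. Suppose that a worker that splits is replaced by two workers and a dispatcher, and take $p=\frac12$. If each dispatcher tosses one coin and gives both of its workers the same order, the system terminates with probability 1. If it gives them opposite orders, the system never terminates. Both systems are well typed, with the same types.

Termination is central to this theory. The success probability read off a type is guaranteed to be the true one only if the system terminates almost surely, and typing does not check this hypothesis. The paper [15] closes by suggesting that its annotations could serve to quantify the probability of termination, and it asks for type inference algorithms. Later type systems give sufficient conditions for termination [6] and upper bounds on expected cost [7, 10]. Can termination of a well-typed system be *decided*? Can its probability, or its expected cost, be computed?

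The answers depend on the notion of termination. A program is *almost-surely terminating* (AST) if it terminates with probability 1, and *positively almost-surely terminating* (PAST) if its expected running time is finite. In a general probabilistic language these properties are $\Pi^0_2$-complete and $\Sigma^0_2$-complete respectively [18]. We show that probabilistic session typing brings the second down to polynomial time and leaves the first as hard as it was.

**Summary of contributions and structure of the paper.** We use the syntax and the typing rules of [15] without change (Section 2).

- A well-typed program is PAST if and only if a matrix read off its typing has spectral radius below 1. Its expected costs are then given exactly by a linear system (Theorem 3.4).
- AST of well-typed programs is $\Pi^0_2$-complete. Termination and success probabilities cannot be approximated within any error below $\frac12$, and for one fixed program they are uncomputable (Theorem 4.1).
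- Typability is $\exists\mathbb R$-complete, and the first analysis remains effective when no types are supplied (Theorem 5.1).

Section 6 compares these results with earlier work, and Section 7 lists open questions. Complete proofs are in the appendices.

## 2 A Typed Probabilistic Session Calculus

**Processes.** Let $p,q,r$ range over $[0,1]$ and $x,y,z$ over names. Processes are generated by

$$\begin{aligned}P,Q::={}&\mathsf{idle}\ \mid\ \mathsf{done}\,x\ \mid\ x?(y).P\ \mid\ x!y.P\ \mid\ \mathsf{case}\,x\,[P,Q]\ \mid\ \mathsf{inl}\,x.P\ \mid\ \mathsf{inr}\,x.P\\ \mid{}&\ (P\,|\,Q)\ \mid\ (x)P\ \mid\ P\boxplus_pQ\ \mid\ A\langle\bar x\rangle .\end{aligned}$$

The first two forms are *finished*, and $\mathsf{done}\,x$ signals the success of session $x$. The next five are *prefixes on $x$*: input, output, branching and the two selections. The last four are parallel composition, session creation, probabilistic choice and invocation. We omit trailing occurrences of $\mathsf{idle}$. A *program* is a finite set of definitions $A(\bar x):=P_A$ with a distinguished main variable $A_0$.

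**Types.** Session types and types are the possibly infinite trees generated by

$$T,S::=\circ\mid\bullet\mid{?t.T}\mid{!t.T}\mid T\,\&_p\,S\mid T\oplus_pS\qquad\qquad t::=T\mid\langle p\rangle .$$

The leaves $\bullet$ and $\circ$ denote an end with and without success. The types $T\,\&_p\,S$ and $T\oplus_pS$ receive and send a selection that is "left" with probability $p$. The type $\langle p\rangle$ describes both endpoints of a session together.

A type must have finitely many distinct subtrees. From each session type in it, a leaf must be reachable through continuations with positive probability. The equations

$$[\![\circ]\!]=0,\quad[\![\bullet]\!]=1,\quad[\![?t.T]\!]=[\![!t.T]\!]=[\![T]\!],\quad[\![T\,\&_p\,S]\!]=[\![T\oplus_pS]\!]=p[\![T]\!]+(1-p)[\![S]\!]$$

are those of an absorbing Markov chain, so they have a unique solution. We also put $[\![\langle p\rangle]\!]=p$. The dual $\overline T$ exchanges $?$ with $!$ and $\&_p$ with $\oplus_p$, leaving message types unchanged.

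A type is *safe* if it is not of the form $T\,\&_p\,S$. Types are combined by the partial operation

$$t\boxplus_pt=t,\qquad(T\oplus_qS)\boxplus_p(T\oplus_rS)=T\oplus_{pq+(1-p)r}S,\qquad\langle q\rangle\boxplus_p\langle r\rangle=\langle pq+(1-p)r\rangle .$$

**Typing rules.** A context $\Gamma$ is a finite map from names to types. A comma denotes disjoint union, $\boxplus_p$ acts pointwise, and $\mathsf{un}(\Gamma)$ means that every type in $\Gamma$ is $\circ$.

$$\dfrac{\mathsf{un}(\Gamma)}{\Gamma\vdash\mathsf{idle}}\qquad\dfrac{\mathsf{un}(\Gamma)}{\Gamma,x:\bullet\vdash\mathsf{done}\,x}\qquad\dfrac{\mathsf{un}(\Gamma)\quad A:\bar t\quad\bar t\text{ safe}}{\Gamma,\bar x:\bar t\vdash A\langle\bar x\rangle}\qquad\dfrac{\Gamma,x:\langle p\rangle\vdash P}{\Gamma\vdash(x)P}$$

$$\dfrac{\Gamma,x:T,y:t\vdash P}{\Gamma,x:{?t.T}\vdash x?(y).P}\qquad\dfrac{\Gamma,x:T\vdash P\quad t\text{ safe}}{\Gamma,x:{!t.T},y:t\vdash x!y.P}\qquad\dfrac{\Gamma,x:T\vdash P\quad\Delta,x:\overline T\vdash Q}{\Gamma,\Delta,x:\langle[\![T]\!]\rangle\vdash P\,|\,Q}$$

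$$\dfrac{\Gamma,x:T\vdash P}{\Gamma,x:T\oplus_1S\vdash\mathsf{inl}\,x.P}\qquad\dfrac{\Gamma,x:S\vdash P}{\Gamma,x:T\oplus_0S\vdash\mathsf{inr}\,x.P}$$

$$\dfrac{\Gamma,x:T\vdash P\quad\Delta,x:S\vdash Q}{\Gamma\boxplus_p\Delta,\ x:T\,\&_p\,S\vdash\mathsf{case}\,x\,[P,Q]}\qquad\dfrac{\Gamma\vdash P\quad\Delta\vdash Q}{\Gamma\boxplus_p\Delta\vdash P\boxplus_pQ}$$

A *typing* of a program consists of a signature $A:\bar t$ and a derivation of $\bar x:\bar t\vdash P_A$ for each definition. The parameters of $A_0$ must have types of the form $\langle p\rangle$, so that the system is closed. A program with a typing is *well typed*.

Unused names of type $\circ$ can be added to any derivation. We can therefore encode empty messages. We write $x!().P$ for $(u)(x!u.P\,|\,\mathsf{idle})$ and $x?().P$ for $x?(u).P$, with $u$ fresh. They use $x$ at the types $!\circ.T$ and $?\circ.T$.

**Example 2.1 (workers).** The first system of Section 1 is

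$$\begin{aligned}A_0()&:=(y)(z)((D\langle y,z\rangle\,|\,W\langle y\rangle)\,|\,W\langle z\rangle)\\ W(x)&:=x?().\mathsf{case}\,x\,[\mathsf{idle},A_0\langle\rangle]\\ D(y,z)&:=y!().z!().(\mathsf{inl}\,y.\mathsf{inl}\,z\ \boxplus_p\ \mathsf{inr}\,y.\mathsf{inr}\,z).\end{aligned}$$

It is well typed with $D:T,T$ and $W:\overline T$, where $T$ is (1.1). The second system takes $p=\frac12$ and exchanges the two selections on $z$. ∎

**Runs.** The semantics of [15] keeps both outcomes of a choice inside the term. We use the usual semantics in which the coin is tossed, and all our statements refer to it.

Unfold the syntax tree of $P_{A_0}$ by giving every invocation one child, a new copy of the invoked body. The nodes of the resulting tree are *positions*. A *thread* is a position together with a renaming of the names in scope, and we write it as the process it denotes. A *configuration* is a finite set of threads. The initial configuration contains only $P_{A_0}$. A *step* replaces one or two threads as follows.

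| Step | Before | After |
|---|---|---|
| fork | $P\mid Q$ | $P,\ Q$ |
| creation | $(x)P$ | $P$, with a fresh $x$ determined by the position |
| call | $A\langle\bar y\rangle$ | $P_A\{\bar y/\bar x\}$ |
| toss | $P\boxplus_pQ$ | $P$ or $Q$ |
| message | $x!y.P,\ \ x?(z).Q$ | $P,\ Q\{y/z\}$ |
| selection | $\mathsf{inl}\,x.P,\ \ \mathsf{case}\,x\,[Q,Q']$ | $P,\ Q$ (symmetrically for $\mathsf{inr}$) |

Each position $P\boxplus_pQ$ has its own independent coin, which selects $P$ with probability $p$. A *run* is a sequence of steps. It is *fair* if every step that becomes enabled is eventually performed.

**Proposition 2.2.** *Fix a well-typed program and the values of all coins. All fair runs create the same threads, and hence visit the same set $R$ of positions. The set $R$ is finite if and only if these runs end in a configuration of finished threads.*

**Definition 2.3.** The *termination probability* is $\tau=\Pr[R\text{ is finite}]$. For a parameter $x$ of $A_0$, the *success probability* $\sigma_x$ is the probability that a thread $\mathsf{done}\,x$ is created. The program is *AST* if $\tau=1$ and *PAST* if $\mathbb E|R|<\infty$.

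Every step visits one or two new positions, so $|R|$ measures the running time. More generally, a *cost function* $c$ assigns a nonnegative number to each node of each body, and thus to each position. The cost of a run is $c(R)=\sum_{u\in R}c(u)$. This covers the number of messages, tosses or calls of a terminating run.

## 3 Expected Cost

A thread blocked on a branching waits for a decision made elsewhere, possibly by an unbounded network whose shape is still changing. Its typing suggests replacing that decision with a private coin.

**Definition 3.1 (weight).** Label the left and right edges below $P\boxplus_pQ$ with $p$ and $1-p$. Do the same below $\mathsf{case}\,x\,[P,Q]$, where $x:T\,\&_p\,S$ in the typing. Label all other edges with 1, including both edges below a parallel composition. The *weight* $\pi(u)$ of a position is the product of the labels on the path that leads to it.

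**Theorem 3.2 (visit probabilities).** *In a well-typed program, $\Pr[u\in R]\le\pi(u)$ for every position $u$, and $\sigma_x\le p$ for every parameter $x:\langle p\rangle$ of $A_0$. If the program is AST, all these inequalities are equalities.*

The assertion about $\sigma_x$ corresponds to the soundness results of [15]. We prove it again because one of the structural rules used there does not preserve typing (Remark A.3). The obstacle is that a toss changes the sender's type of a session without changing the receiver's. Our proof follows a single thread and performs only the steps it is waiting for. Under that schedule, the two types still agree on every session whose next selection travels *towards* that thread, and this is enough.

Theorem 3.2 concerns one position at a time. Visits to different positions can be strongly correlated, as in Example 2.1, but expectations do not depend on these correlations.

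**Definition 3.3 (mean matrix).** For a node $u$ of $P_A$, let $\pi_A(u)$ be its weight measured from the root of $P_A$. Put

$$M_{AB}=\sum_{u\text{ an invocation of }B\text{ in }P_A}\pi_A(u),\qquad b^c_A=\sum_{u\text{ in }P_A}\pi_A(u)\,c(u).$$

We restrict $M$ and $b^c$ to the variables reachable from $A_0$ through positive entries of $M$.

**Theorem 3.4 (exact cost analysis).** *For a program with any given typing, the following are equivalent:*

1. *the program is PAST;*
2. *the spectral radius of $M$ is less than 1;*
3. *the system $v=\mathbf 1+Mv$ has a nonnegative solution.*

*In that case $\mathbb E\,c(R)=\big((I-M)^{-1}b^c\big)_{A_0}$ for every cost function $c$. If the numbers in the program, the typing and $c$ are rationals written in binary, then PAST is decided, and this value is computed, in polynomial time.*

Condition (3) provides a complete proof rule for PAST, with one number per definition. When the test succeeds, it also certifies that the success probabilities in the types are exact.

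**Example 3.5.** In Example 2.1 we have $M_{A_0W}=2$, $M_{A_0D}=1$ and $M_{WA_0}=1-p$. The system is PAST exactly when $p>\frac12$, and it then creates $2/(2p-1)$ workers on average. For $p=\frac12$, the two systems have the same matrix. The first is a critical branching process and is AST, while the second has $\tau=0$. ∎

## 4 Almost-Sure Termination

Example 3.5 shows that the mean matrix does not determine $\tau$. One could still hope for a finer algorithm that takes correlations into account. No such algorithm exists.

**Theorem 4.1 (undecidability).** *Consider programs with rational probabilities, given together with a rational typing.*

1. *AST is $\Pi^0_2$-complete. So is the question whether $\sigma_x=p$ for a parameter $x:\langle p\rangle$.*
2. *From a Turing machine and a rational $\varepsilon>0$, one can compute a well-typed program with a parameter $w:\langle1\rangle$ such that $\tau=\sigma_w=1$ if the machine halts, and $\tau=\sigma_w\le\varepsilon$ otherwise.*
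3. *There is a well-typed program with a parameter $w:\langle1\rangle$ for which $\tau=\sigma_w$ is not a computable real.*

*All three statements hold for programs that use only fair coins and empty messages.*

**Corollary 4.2.** *No algorithm approximates $\tau$ or $\sigma_x$ for all well-typed programs within a fixed error smaller than $\frac12$. No sound, recursively enumerable proof system establishes AST for all well-typed AST programs.*

The usual encoding of a counter as a chain of processes is not available here. By Theorem 3.2, what a thread of an AST program reads is distributed according to a finite Markov chain, whatever the rest of the network has stored. The computation must therefore take place in the correlations between threads. Moreover, the operation $\boxplus$ lets private knowledge bias only the *next* selection on each session. Even the obvious process that swaps two consecutive bits of a random stream is ill typed.

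The construction in Appendix C uses streams of fair bits, divided into blocks. It has three ingredients.

**Writing.** A well-typed process can add to each bit a finite-state function of the preceding bits. Read a block as a tuple of polynomials over $\mathbb F_2$. A thread that reads $f(X)$ can then spawn a pipeline that writes $f(1+X)$ into the next block, provided that this block is blank. Doing so twice restores $f$. The pair $(1+X)^n,X^n$, which this substitution exchanges, marks the end of the data.

**Obtaining blank blocks.** A new block must be random, so a long blank one is exponentially unlikely. The reading thread clones itself exponentially often, and the clones try independently.

**Paying for wrong attempts.** The reading thread cannot tell whether the block was blank before it was written on. A process further upstream can tell, and it supplies a new block only in that case. Every wrong attempt thus shortens the stream. An infinite line of descendants makes finitely many wrong attempts, and afterwards it simulates a counter machine faithfully.

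## 5 Type Inference

Theorem 3.4 takes a typing as input. As noted in [15], finding one is complicated by the fact that $\boxplus$ is not injective. Recall that $\exists\mathbb R$ is the class of problems that reduce in polynomial time to the existential theory of the reals, and that $\exists\mathbb R\subseteq\mathrm{PSPACE}$ [3].

**Theorem 5.1 (typability).** *Deciding whether a program with rational probabilities has a typing, with real annotations, is $\exists\mathbb R$-complete. Deciding whether it has a typing and is PAST is in $\exists\mathbb R$. The latter remains true if one also requires a success probability, or the expectation of a rational cost function, to satisfy a given comparison with a rational number.*

## 6 Related Work

**Probabilistic session types.** The work closest to Section 3 is that of Das, Wang and Hoffmann [7], extended with refinements by Fu, Das and Gaboardi [10]. They derive upper bounds on expected cost from potentials, weighting branchings by the probabilities in the types. The implication from (3) to (1) in Theorem 3.4 is an instance of that idea. What we add is the converse and the exactness of the bound. Their language also has choices without probabilities, which our results do not cover.

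Dal Lago and Padovani [6] give type systems that guarantee AST and a stronger termination property, without probability annotations in types. Junge et al. [16] obtain lower bounds on the probabilities of deadlock freedom and liveness for multiparty sessions. They also prove that safety is undecidable for *untyped* sessions with integer data. Dal Lago and Heijltjes [5] use types carrying distributions to guarantee AST in a functional calculus.

**Decidability of probabilistic termination.** The degrees of AST and PAST for general programs are due to Kaminski, Katoen and Matheja [18]. For probabilistic pushdown systems, both termination probabilities and expected times can be analysed effectively [8, 9]. For higher-order recursion schemes AST is undecidable [19], with decidable fragments given by linear typing disciplines [4]. We know of no earlier model in which PAST is decidable and AST is not.

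**Techniques.** The mean matrix is the classical first-moment tool for branching processes [13], whose individuals reproduce independently. Theorem 3.2 justifies its use for communicating threads. Demand-driven scheduling goes back to Kahn and MacQueen [17].

The maps $f\mapsto f+1$ and $f\mapsto(1+X)f$ used in Appendix C give the well-known action of the lamplighter group by finite automata [12]. Machines have been encoded in automaton groups, in other ways, by Gillibert [11] and by Bartholdi and Mitrofanov [2]. Charging faults to a finite budget is familiar from lossy counter machines [21]. Lemma C.1 is the known $\Pi^0_2$-hardness of mortality for counter machines [20].

## 7 Concluding Remarks

Probabilistic session types determine the expected cost of a terminating system exactly, and they decide whether its expected running time is finite. The correlations that they leave unspecified can carry arbitrary computations, so the termination probability admits no complete analysis.

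Acyclicity is essential to the positive result. Suppose that parallel processes could share two sessions. The dispatcher of Example 2.1, with $p=\frac12$, could then send both orders to a single reader. The position reached after two left selections would have weight $\frac14$ and probability $\frac12$. An extension to cyclic networks must therefore track independence as well as deadlock freedom.

We leave two questions open. The first is whether AST is decidable when the spectral radius is exactly 1. The second is whether Theorem 3.4 extends to the "deep" combination of types proposed in [15], since our proof uses the fact that a toss affects only top-level annotations.

## A Supplement to Section 2

Fix a typing. Each thread inherits the context of its position, suitably renamed, and *holds* the names in that context. In Appendices A and B, the *annotation* of $T\oplus_pS$, $T\,\&_p\,S$ or $\langle p\rangle$ means the top-level number $p$ only. Other types have no annotation.

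**Lemma A.1.** *In a reachable configuration, each name that is held is held either by one thread, at type $\circ$ or $\langle p\rangle$, or by two threads, at session types that are dual except possibly for their annotations. The multigraph whose vertices are the threads and whose edges are the names held twice is a forest.*

*Proof.* This holds initially. We check each kind of step.

- A creation adds a name of type $\langle p\rangle$.
- A fork splits a vertex into two, joined by one edge with dual types.
- A call discards names of type $\circ$, which can only delete edges.
- A toss changes only annotations.
- A selection on $x$ leaves $x$ with dual types, and otherwise changes only annotations.
- A message $x!y$ leaves $x$ with dual types and moves $y$, with its type, from the sender to the receiver. The receiver did not hold $y$, since $x$ and $y$ would have formed a cycle. If $y$ is an edge, one of its ends slides along $x$, which leaves a forest. □

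Let $\theta_0$ be an unfinished thread. Its *demand path* $\theta_0,\dots,\theta_k$ and its *demanded step* are defined as follows.

- If $\theta_i$ is not a prefix, it can step alone. The path ends, and that step is demanded.
- If $\theta_i$ is a prefix on the edge that joins it to $\theta_{i-1}$, the two threads can communicate, by duality. The path ends, and that communication is demanded.
- Otherwise $\theta_i$ is a prefix on some other name $x_{i+1}$. By Lemma A.1 this name has a second holder $\theta_{i+1}$. That thread is unfinished, because finished threads hold names only at $\circ$ and $\bullet$.

The path never backtracks and the forest is finite, so the construction ends.

**Lemma A.2.** *Fix the coins. If $\theta_0$ takes part in a finite run starting from the given configuration, then that run contains the step demanded by $\theta_0$. This step can be moved to the front without changing the threads created or the final configuration.*

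*Proof.* Consider the first step that involves a thread of the demand path. For $i<k$, the only possible partner of $\theta_i$ is $\theta_{i+1}$, which is not a prefix on $x_{i+1}$ unless their communication is the demanded step. The thread $\theta_k$ can perform only the demanded step. So the step under consideration is the demanded one. Earlier steps involve other threads and commute with it. □

*Proof of Proposition 2.2.* By Lemma A.1, the threads of an enabled step can take part in no other step. The step therefore stays enabled until it is performed, and it can be moved to the front of any run that contains it. By induction on length, every step of a finite run occurs in every fair run from the same configuration. Hence all fair runs create the same threads.

Each step visits a new position, so $R$ is finite exactly when the fair runs are finite. A finite fair run ends with no enabled step. All its threads are then finished, since an unfinished thread demands an enabled step. □

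**Remark A.3.** Let $Q=\mathsf{inl}\,y.\mathsf{case}\,x\,[\mathsf{inl}\,y,\mathsf{inr}\,y]$. Then

$$x:\langle0\rangle,\ y:(\circ\oplus_{1/2}\circ)\oplus_1\circ\ \vdash\ (\mathsf{inl}\,x\boxplus_{1/2}\mathsf{inr}\,x)\,|\,Q .$$

The distribution rule of [15] rewrites this process to $(\mathsf{inl}\,x\,|\,Q)\boxplus_{1/2}(\mathsf{inr}\,x\,|\,Q)$, which has no typing. Indeed, the left continuation of the type of $y$ has annotation 1 in one summand and 0 in the other. For this reason we do not use the subject reduction theorem of [15].

## B Proofs of Theorems 3.2 and 3.4

A *tuning* of a reachable configuration gives a number $q_\theta\in[0,1]$ to each thread $\theta=\mathsf{case}\,x\,[P,Q]$. If the premises of its typing rule have contexts $\Gamma,x:T$ and $\Delta,x:S$, its context becomes

$$\Gamma\boxplus_{q_\theta}\Delta,\ x:T\,\&_{q_\theta}\,S .$$

This context is defined for every $q_\theta$, and each of its annotations is an affine function of $q_\theta$. A newly created thread starts with the value given by the typing.

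Distinguish one thread as the *root*. An edge with a $\oplus$-end and a $\&$-end *points to the root* if its $\&$-end is connected to the root by a path that avoids this edge.

**Definition B.1.** A tuned, rooted configuration is *calibrated* if every edge that points to the root has equal annotations at its two ends.

If the root does not take part in a step, it is its own *successor*. Otherwise its successors are its continuations. When the root sends a message, the continuation of the receiver also counts as a successor.

**Lemma B.2.** *In a calibrated configuration with an unfinished root, perform the step demanded by the root.*

1. *Suppose the step is not a toss. With the tuning of the other threads unchanged, the result is calibrated for every successor of the root. If the root $\theta_0$ receives a selection, then $q_{\theta_0}=1$ if it is left and $q_{\theta_0}=0$ if it is right.*
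2. *Suppose the step is a toss with bias $r$. Both outcomes have calibrated tunings such that each annotation $a$ in the context of the root satisfies $a=ra_L+(1-r)a_R$. Here $a_L$ and $a_R$ are the corresponding annotations of its successor in the two outcomes.*

*Proof.* Let $\theta_0,\dots,\theta_k$ be the demand path, with edges $x_1,\dots,x_k$. Since the graph is a forest,

$(*)$ an edge off the demand path whose $\oplus$-end is on the path does not point to the root.

(1) An edge created by a fork, or used for a communication, has exactly dual types afterwards. Any other edge that points to the root after the step did so before. Indeed, contracting the edge created by a fork gives back the old graph. Contracting the edge used by a message gives the same graph before and after the step, with the same image of the root. The remaining steps can only delete edges.

It remains to consider changes of annotation on these other edges. They happen only at the receiver of a selection on $x_k$, and only to $\oplus$-types. By $(*)$, the edges concerned do not point to the root.

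Finally, if the root receives the selection, then $x_1$ points to the root. So $q_{\theta_0}$ equals the annotation of the sender, which is 1 for $\mathsf{inl}$ and 0 for $\mathsf{inr}$.

(2) In each outcome, replace $\theta_k$ with its continuation and proceed for $i=k-1,\dots,0$. If $\theta_i$ is a branching, set $q_{\theta_i}$ to the new annotation of $x_{i+1}$ at $\theta_{i+1}$. Otherwise leave $\theta_i$ unchanged.

The identity $a=ra_L+(1-r)a_R$ holds at $\theta_k$ by the typing rule for choices. Suppose it holds at $\theta_{i+1}$. If $\theta_i$ is not a branching, it holds trivially at $\theta_i$. If $\theta_i$ is a branching, then $x_{i+1}$ points to the root, so the old $q_{\theta_i}$ was the old annotation of $x_{i+1}$ at $\theta_{i+1}$. The identity thus holds for $q_{\theta_i}$. By affinity, it holds for all the annotations of $\theta_i$.

An edge $x_{i+1}$ points to the root only if $\theta_i$ is a branching, and then we have made its annotations equal. On the edges off the path, we have changed only $\oplus$-ends that lie on the path. By $(*)$, both outcomes are calibrated. □

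*Proof of Theorem 3.2.* **Positions.** Fix $u$. The initial configuration, rooted at its only thread, is calibrated. As long as the root is at a proper ancestor of $u$, perform its demanded step and tune as in Lemma B.2. When the root takes part in the step, pass to its continuation, choosing the one towards $u$ at a fork.

Define $\Phi$ as follows.

- If the root is at $u$, then $\Phi=1$.
- If the root is not at an ancestor of $u$, then $\Phi=0$.
- Otherwise $\Phi$ is the product of the labels from the position of the root to $u$. If the root is a branching, the first label is computed from its tuning.

Initially $\Phi=\pi(u)$. We claim that $\Phi$, kept constant once the procedure stops, is a martingale. Each toss uses a coin that has not been inspected before. If the root tosses, the claim follows from the definition of the labels. If another thread tosses, $\Phi$ is constant or affine in $q_{\theta_0}$, and Lemma B.2(2) applies. If the root receives a selection, Lemma B.2(1) shows that the branch taken had label 1 and the other had label 0. All other steps leave $\Phi$ unchanged.

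Since $\Phi\ge0$, the procedure reaches $u$ with probability at most $\pi(u)$.

Now fix coins for which $u\in R$, so that some finite run creates $u$. While the root is at a proper ancestor of $u$, it is the only thread at an ancestor of $u$, and so it takes part in that run. By Lemma A.2, performing the demanded step either creates $u$ or leaves a strictly shorter run that does. The procedure therefore reaches $u$. This proves $\Pr[u\in R]\le\pi(u)$.

Suppose that the program is AST. We prove equality by induction on the depth of $u$, the initial position being clear. Almost surely, every unfinished thread takes a step. If $u$ is neither a choice nor a branching, each child of $u$ is therefore visited with probability $\pi(u)$. Otherwise exactly one of its children $u_L,u_R$ is visited when $u$ is, so

$$\Pr[u_L\in R]+\Pr[u_R\in R]=\pi(u)=\pi(u_L)+\pi(u_R).$$

The two inequalities already proved must then be equalities.

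**Success.** Let $x:\langle p\rangle$ be a parameter of $A_0$. Say that $x$ *closes with* $e\in\{\circ,\bullet\}$ if some thread that is created holds it at type $e$. By Lemma A.1 and Proposition 2.2, these two events are exclusive.

Run the same procedure, but always choose a successor that holds $x$, taking the left one if a fork splits $x$. Stop when the type $t$ of $x$ at the root is $\circ$ or $\bullet$. Until then the root is unfinished.

The quantity $\Phi=[\![t]\!]$ starts at $p$ and is again a martingale. For tosses, use Lemma B.2(2) and the fact that $[\![t]\!]$ is affine in the annotation of $t$. For selections received by the root, use Lemma B.2(1). For the other steps, $\Phi$ is unchanged by the typing rules and the equations for $[\![\cdot]\!]$.

The root must take part in any run that closes $x$. By Lemma A.2, if $x$ closes with $e$, the procedure stops with $t=e$. Considering $\Phi$ and $1-\Phi$, we find that $x$ closes with $\bullet$ with probability at most $p$, and with $\circ$ with probability at most $1-p$.

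A thread $\mathsf{done}\,x$ holds $x$ at type $\bullet$, so $\sigma_x\le p$. In a terminating run, either $x$ closes with $\circ$ or a final thread is $\mathsf{done}\,x$. Hence AST implies $\sigma_x\ge p$. □

*Proof of Theorem 3.4.* Consider the copies of $P_B$ that lie below exactly $n$ invocations. By induction on $n$, the weights of their roots sum to $(M^n)_{A_0B}$. Theorem 3.2 and monotone convergence give

$$\mathbb E\,c(R)=\sum_uc(u)\Pr[u\in R]\ \le\ \sum_{n\ge0}(M^nb^c)_{A_0},\tag{B.1}$$

with equality if the program is AST.

(1)⇒(2). A PAST program is AST. For $c=1$ we have $b^c\ge\mathbf 1$, so $(M^n\mathbf 1)_{A_0}\to0$. For each retained variable $B$ there is $k$ with $(M^k)_{A_0B}>0$, and $(M^{k+n}\mathbf 1)_{A_0}\ge(M^k)_{A_0B}(M^n\mathbf 1)_B$. Hence $M^n\to0$, which is (2).

(2)⇒(3). Take $v=\sum_nM^n\mathbf 1$.

(3)⇒(1). Iterating the equation gives $\sum_{n<N}M^n\mathbf 1\le v$ for all $N$. Since $b^c$ is bounded by a multiple of $\mathbf 1$, the right-hand side of (B.1) is finite.

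Under these conditions (B.1) is an equality, and its right-hand side is $((I-M)^{-1}b^c)_{A_0}$. The entries of $M$ and $b^c$ have polynomial bit size. Gaussian elimination checks in polynomial time whether $I-M$ is invertible with $(I-M)^{-1}\mathbf 1\ge0$, and computes the cost. □

## C Proof of Theorem 4.1

### C.1 Counter machines

A counter machine has finitely many states and $h$ counters. Each state halts, increments a counter, or tests a counter and decrements it if it is positive. The machine is *mortal* if it halts from every state and all counter values.

**Lemma C.1.** *From a counter machine $\mathcal M$ one can compute a counter machine $\mathcal N$ such that:*

1. *$\mathcal N$ halts from its initial state with counters $(n,0,\dots,0)$ if and only if $\mathcal M$ halts on input $n$;*
2. *if $\mathcal M$ halts on every input, then $\mathcal N$ is mortal.*

*Proof.* The machine $\mathcal N$ has counters *input*, *bound*, *clock* and *scratch*, followed by those of $\mathcal M$. From its initial state it repeats the following loop.

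It empties all counters except *input* and *bound*, and increments *bound*. Using *scratch* to restore the originals, it copies *input* to the first counter of $\mathcal M$ and *bound* to *clock*. It then simulates $\mathcal M$, decrementing *clock* before each instruction. If $\mathcal M$ halts, so does $\mathcal N$. If *clock* runs out, the loop restarts.

Each inner loop decrements a counter that it never increments. From any configuration, $\mathcal N$ therefore halts or reaches its initial state. From there, it simulates $\mathcal M$ on one fixed input for more and more steps. □

Fix such an $\mathcal N$, with $h$ counters. Put $d=h+2$ and $K=3d+6$.

### C.2 Streams, filters and controllers

A *letter* consists of $d$ bits. A *block* is a finite sequence of letters, and it is *blank* if all their bits are 0. A *stream* is a nonempty finite sequence of blocks.

To encode a stream, precede each letter with 1 and end each block with 0. Then follow each block with 1 if another block comes after it, and with 0 otherwise. These encodings are recognised by a parser with initial state $Z_0$, final state $\mathit{End}$, and transitions

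$$Z_0\cdot0=L,\quad Z_0\cdot1=Z_1,\quad Z_i\cdot b=Z_{i+1}\ (1\le i<d),\quad Z_d\cdot b=Z_0,\quad L\cdot0=\mathit{End},\quad L\cdot1=Z_0 .$$

For parser states $s\ne\mathit{End}$, define

$$T_s={!\circ}.(T_{s\cdot0}\oplus_{1/2}T_{s\cdot1}),\qquad\qquad T_{\mathit{End}}={?\circ}.\circ .$$

These are legal session types, and both they and their duals are safe. They send fair bits until the stream ends, and then receive an acknowledgement. We write $y\triangleleft0$ for $\mathsf{inl}\,y$ and $y\triangleleft1$ for $\mathsf{inr}\,y$. Bits are added modulo 2.

A *filter* is a finite family of definitions $F(x,y)$. Each is labelled by a pair $(s,s')$ of parser states, has signature $\overline{T_s},T_{s'}$, and has one of the following bodies. The parser transitions that appear in the labels must exist.

- **pass**, with a constant $\kappa\in\{0,1\}$ and $F_b$ labelled $(s\cdot b,\ s'\cdot(b+\kappa))$:
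$$x?().y!().\mathsf{case}\,x\,[\,y\triangleleft\kappa.F_0\langle x,y\rangle,\ y\triangleleft(1+\kappa).F_1\langle x,y\rangle\,]$$
- **skip**, with $F_b$ labelled $(s\cdot b,\ s')$:
$$x?().\mathsf{case}\,x\,[F_0\langle x,y\rangle,F_1\langle x,y\rangle]$$
- **emit**, with $F_b$ labelled $(s,\ s'\cdot b)$:
$$y!().(y\triangleleft0.F_0\langle x,y\rangle\ \boxplus_{1/2}\ y\triangleleft1.F_1\langle x,y\rangle)$$
- **close**, for $s=s'=\mathit{End}$: $\quad y?().x!().\mathsf{idle}$.

All these bodies are well typed. In *pass* and *emit*, the two alternatives use $y$ at $T_{s'\cdot0}\oplus_qT_{s'\cdot1}$ with $q=1$ and $q=0$, in some order. Their combination has $q=\frac12$. In *skip* they use $y$ at the same type, and *close* is immediate.

The same computation types a *duplicator*, with signature $\overline{T_s},T_s,T_s$, and a *source*, with signature $T_s,\ {!\circ}.\bullet$:

$$\begin{aligned}\mathit{Dup}_s(x,y,z)&:=x?().y!().z!().\mathsf{case}\,x\,[\,y\triangleleft0.z\triangleleft0.\mathit{Dup}_{s\cdot0}\langle x,y,z\rangle,\ y\triangleleft1.z\triangleleft1.\mathit{Dup}_{s\cdot1}\langle x,y,z\rangle\,]\\ \mathit{Dup}_{\mathit{End}}(x,y,z)&:=y?().z?().x!().\mathsf{idle}\\ \mathit{Src}_s(y,w)&:=y!().(y\triangleleft0.\mathit{Src}_{s\cdot0}\langle y,w\rangle\ \boxplus_{1/2}\ y\triangleleft1.\mathit{Src}_{s\cdot1}\langle y,w\rangle)\\ \mathit{Src}_{\mathit{End}}(y,w)&:=y?().w!().\mathsf{done}\,w .\end{aligned}$$

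A *controller* is a finite family of definitions $C(x)$. Each is labelled by a parser state $s$, has signature $\overline{T_s}$, and has one of the following well-typed bodies.

- **read**: $x?().\mathsf{case}\,x\,[C_0\langle x\rangle,C_1\langle x\rangle]$, with $C_b$ labelled $s\cdot b$.
- **insert**: $(y)(F\langle x,y\rangle\,|\,C'\langle y\rangle)$, with $F$ labelled $(s,s)$ and $C'$ labelled $s$.
- **clone**: $(y)(z)((\mathit{Dup}_s\langle x,y,z\rangle\,|\,C'\langle y\rangle)\,|\,C'\langle z\rangle)$, with $C'$ labelled $s$.
- **acknowledge**: $x!().\mathsf{idle}$, for $s=\mathit{End}$.

To *quit* is to read until $\mathit{End}$ and acknowledge. Given an initial controller state $C_{\rm in}$, labelled $Z_0$, our main definition is

$$A_0(w):=(x)(\mathit{Src}_{Z_0}\langle x,w\rangle\,|\,C_{\rm in}\langle x\rangle)\ \big|\ w?().\mathsf{done}\,w,\qquad w:\langle1\rangle .$$

We analyse this program through its *control tree*. A node of this tree is a controller state together with all of its remaining input. The input of the root is the stream produced by the source. A *read* removes the first bit. An *insert* replaces the input with the complete output of the filter on it. A *clone* has two children with the same input, and an *acknowledge* is a leaf.

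The source and the filters used below halt almost surely when run in this way, so almost surely all inputs are finite. Each filter instance uses the coins at the positions below its own invocation. The tree is thus a function of the coins of the program, and different instances use independent coins.

**Lemma C.2.** *Almost surely, the following are equivalent: the control tree is finite; $R$ is finite; a thread $\mathsf{done}\,w$ is created.*

*Proof.* By induction on the length of a run, each controller invocation corresponds to a distinct node of the tree, and the bits sent on each stream channel form a prefix of the corresponding input in the tree. If the tree is finite, there are finitely many controllers, filters and duplicators. Each of them, and the source, takes finitely many steps. So $R$ is finite.

If $R$ is finite, all threads finish by Proposition 2.2, so the source becomes $\mathsf{done}\,w$.

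If $\mathsf{done}\,w$ is created, the source has received an acknowledgement. An acknowledgement is sent only by a leaf controller, or by a filter or duplicator that has received one on each of its outputs. By induction on time, the part of the tree fed by an acknowledged channel is finite. □

### C.3 Rounds

We read a block of $\ell$ letters as a tuple $(a,m,g_1,\dots,g_h)$ of elements of $\mathbb F_2[X]/(X^\ell)$. Letter $j$, counted from 0, lists their coefficients of $X^j$ in this order. We write $g$ for $(g_1,\dots,g_h)$.

If $m\ne0$, the *size* of the block is the least $n$ such that $X^n$ occurs in $m$. Its *content* is then $(a,g)$, truncated to polynomials of degree at most $n$. The block is *exact* if the truncated $a$ equals $(1+X)^n$. The content represents the counter values given by the number of monomials in each $g_i$.

For a polynomial $f$, put $f^*=f(1+X)$. This substitution preserves degrees, satisfies $f^{**}=f$, and exchanges $X^n$ with $(1+X)^n$.

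All filters are inserted in parser state $Z_0$. Their input is therefore a stream, whose first block is the unread part of the current block. The following three filters act on the second block, if there is one, and copy everything else:

$$\mathit{Init}:\ a\mapsto a+1,\qquad\mathit{Mul}:\ a\mapsto(1+X)a,\qquad\mathit{Add}_{\alpha,\gamma}:\ m\mapsto m+\alpha a,\ \ g_i\mapsto g_i+\gamma_ia ,$$

where $\alpha\in\mathbb F_2$ and $\gamma\in\mathbb F_2^h$. Each output bit is the corresponding input bit plus a finite-state function of earlier input bits, because $a$ comes first in each letter. These filters therefore need only *pass* and *close*.

A fourth filter, $\mathit{Alloc}$, copies the first two blocks. If the second block is absent or not blank, it also copies the rest. If the second block is blank, it emits a fair bit. On 0 its output has ended, and it skips the remaining input. On 1 it emits fair bits until they form a block, and then copies the remaining input.

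The controller works in *rounds*, whose modes alternate between *compute* and *decode*. It remembers a state of $\mathcal N$. It begins in compute mode with the initial state of $\mathcal N$. A round proceeds as follows.

1. If the mode is compute and the state of $\mathcal N$ is halting, quit. Otherwise insert $\mathit{Alloc}$ and then $\mathit{Init}$.

2. Read the first block, and quit if it ends with $m=0$. Let $n$ be its size and $(a,g)$ its content.
   - In decode mode, put $n'=n$, $a'=a$ and $g'=g$.
   - In compute mode, put $n'=n+1$ and $a'=(1+X)a$. Obtain $g'$ and the next state by executing the current instruction of $\mathcal N$. An increment adds $X^{n+1}$ to $g_i$. A test removes the lowest monomial of $g_i$, if there is one.

   While reading, insert the filters
   $$\mathit{Add}_{a'[0],g'[0]},\ \mathit{Mul},\ \mathit{Add}_{a'[1],g'[1]},\ \mathit{Mul},\ \dots,\ \mathit{Mul},\ \mathit{Add}_{a'[n'],g'[n']}$$
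   in this order, where $[j]$ denotes the coefficient of $X^j$. After each of the letters $0,\dots,n$, also clone $K$ times in succession.

3. Read the rest of the block and the bit that follows it. If no block remains, quit. Otherwise start the next round.

Step 2 needs only finitely many states. For $j\le n$, the coefficients $a'[j]$ and $g'[j]$ depend on letter $j$, on the previous coefficient of $a$, and on whether a monomial has already been removed. Letter $n$ is recognised by its $m$-bit, and at that point the coefficients of $X^{n+1}$ are known too.

Every round is finite. Only $\mathit{Alloc}$ tosses coins, and it is inserted before any cloning. Hence a round that does not quit ends with $2^{K(n+1)}$ controllers that have the same state and the same input.

**Lemma C.3.** *If a round starts with a blank second block of $\ell$ letters and does not quit, then the next round starts with the block $\big((1+X)^{n'},\ a'^*,\ g'^*\big)\bmod X^\ell$.*

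*Proof.* When the filter $\mathit{Add}_{a'[j],g'[j]}$ is applied, the first component of the block is $(1+X)^j$. The second component therefore ends as $\sum_ja'[j](1+X)^j=a'^*$, and likewise for the others. □

**Lemma C.4.** *Along an infinite branch of the control tree, from some round on, the states and contents at the compute rounds form an infinite run of $\mathcal N$. If the initial stream has two blocks and the first is exact, this holds from the first round.*

*Proof.* Count the blocks at the start of each round. On an infinite branch there are always at least two. A round removes one block, and $\mathit{Alloc}$ adds at most one, and only if the second block is blank. So the count never increases, and it decreases whenever the second block is not blank. From some round on, the second block is thus always blank. If the initial count is two, this holds from the start.

Consider such a round, and let $n''$ be the size found in the next one. By Lemma C.3, $n''$ is the least exponent in $a'^*$, and $n''<\ell$. Since $\deg a'^*\le n'$, we have $n''\le n'$. Equality holds exactly when $a'^*=X^{n'}$, that is, when the current block is exact. There are two cases.

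- The current block is exact. Then the next block has size $n'$ and content $((1+X)^{n'},g'^*)$. Nothing is truncated, because all degrees are at most $n'<\ell$. In particular, the next block is exact.
- The current block is not exact. Then $n''\le n'-1$. So the size does not increase in compute mode, and it strictly decreases in decode mode.

The second case cannot persist, so from some round on all first blocks are exact. A compute round followed by a decode round then turns $g$ into $g'^{**}=g'$, which is one step of $\mathcal N$. □

For counter values $v$, put $n_0=\max_iv_i$ and $n_i=n_0+\lceil i/2\rceil$. Let $O_i$ be the blank block of $n_i+1$ letters. Let $E_0$ be the block of $n_0+1$ letters with $a=(1+X)^{n_0}$, $m=X^{n_0}$ and $g_i=\sum_{j<v_i}X^j$. Let $\beta_v$ be the stream $E_0O_1$.

**Lemma C.5.** *If $\mathcal N$ does not halt from its initial state with values $v$, then the control tree with input $\beta_v$ is infinite with probability at least $\delta_v=2^{-3-(d+1)(n_0+2)}$.*

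*Proof.* Let $E_{i+1}$ be the block that round $i$ produces from $E_iO_{i+1}$. By Lemma C.3, it is exact and has size $n_{i+1}$. These rounds follow the infinite run of $\mathcal N$, so none of them quits.

Call a controller that starts round $i$ *good* if it has the corresponding state and the input $E_iO_{i+1}$. Call it *lucky* if, in addition, its $\mathit{Alloc}$ inserts $O_{i+2}$. This block has $n_i+2$ letters, so a good controller is lucky with probability

$$\lambda_i=2^{-2-(d+1)(n_i+2)} .$$

A lucky controller yields $2^{K(n_i+1)}$ good controllers for round $i+1$, which are lucky independently. Since $n_{i+1}\le n_i+1$ and

$$K(n+1)-2-(d+1)(n+3)=(2d+5)n+1\ge n+1,$$

the probability that none of them is lucky is at most $\exp(-2^{n_i+1})$.

Starting from a lucky controller in round 0, repeatedly follow the leftmost lucky one in the next round. Each value occurs at most twice among the $n_i$. The probability of ever failing is therefore at most $2\sum_{n\ge0}\exp(-2^{n+1})<\frac12$. So the tree is infinite with probability at least $\lambda_0/2=\delta_v$. □

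### C.4 The reductions

*Proof of Theorem 4.1.* The program above and its typing are computable from $\mathcal M$. It uses only fair coins and empty messages, and $\tau=\sigma_w$ by Lemma C.2. The source produces a stream $\beta$ with probability $\mu(\beta)=2^{-|\beta|}$, where $|\beta|$ is the length of its encoding.

(1) If $\mathcal M$ halts on every input, then $\mathcal N$ is mortal. By Lemma C.4 the control tree has no infinite branch, so it is finite by König's lemma, and $\tau=1$. If $\mathcal M$ diverges on $n$, Lemma C.5 with $v=(n,0,\dots,0)$ gives $\tau\le1-\mu(\beta_v)\delta_v<1$. Halting on every input is $\Pi^0_2$-complete, so both problems are $\Pi^0_2$-hard.

For any well-typed program with rational probabilities, simulating a fair scheduler gives computable nondecreasing rational sequences that converge to $\tau$ and to $\sigma_x$. Since $\tau\le1$ and $\sigma_x\le p$, both problems are in $\Pi^0_2$.

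(2) Let $\mathcal M$ ignore its input and simulate the given Turing machine. If that machine halts, then $\tau=1$. Otherwise $\tau\le1-\delta$, for the computable rational $\delta=\mu(\beta_0)\delta_0>0$.

Choose $r$ with $(1-\delta)^r\le\varepsilon$. Make $r$ copies of the definitions of the source, start with the first, and for $i<r$ put

$$\mathit{Src}^{(i)}_{\mathit{End}}(y,w):=y?().(x)\big(\mathit{Src}^{(i+1)}_{Z_0}\langle x,w\rangle\,|\,C_{\rm in}\langle x\rangle\big).$$

The new program is well typed and runs $r$ independent instances in sequence. Its termination and success probabilities both equal $\tau^r$.

(3) Take $\mathcal M$ with an undecidable halting set $H$. Let $\tau_\beta$ be the probability that the control tree with input $\beta$ is finite. These numbers are computably approximable from below, uniformly in $\beta$, and $\tau=\sum_\beta\mu(\beta)\tau_\beta$. If $\tau$ were computable, the identity

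$$\mu(\beta)\tau_\beta=\tau-\sum_{\beta'\ne\beta}\mu(\beta')\tau_{\beta'}$$

would make them uniformly approximable from above. The condition $\tau_\beta<1$ would then be semidecidable. For $v=(n,0,\dots,0)$, Lemmas C.1, C.4 and C.5 show that $\tau_{\beta_v}<1$ if and only if $n\notin H$. So $H$ would be decidable, a contradiction. □

Corollary 4.2 follows from (2) and (1) respectively.

## D Proof of Theorem 5.1

**Lemma D.1.** *If a program has a typing, it has one with polynomially many distinct subtrees in total, with the same weights and the same types for the parameters of $A_0$.*

*Proof.* Let $\mathcal X$ consist of the types in the contexts of the given typing, together with the duals of the session types among them. Contexts contain only names in scope, so $\mathcal X$ has polynomial size. Let $\mathcal Y$ consist of the immediate subtrees of members of $\mathcal X$, and their duals, that are not in $\mathcal X$.

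We define a map $\varphi$ on $\mathcal X\cup\mathcal Y$. It fixes $\circ$, $\bullet$ and $\langle p\rangle$. The other members of $\mathcal Y$ form pairs $T\ne\overline T$, which we map to $\bullet\oplus_{[\![T]\!]}\circ$ and its dual. On $\mathcal X$, the map keeps the top constructor with its probability, and applies corecursively to the immediate subtrees.

The map $\varphi$ commutes with duality. A path of positive probability to a leaf either stays in $\mathcal X$ or meets $\mathcal Y$, so the images are legal types. The numbers $[\![T]\!]$ solve the equations for the $[\![\varphi(T)]\!]$, and by uniqueness $[\![\varphi(T)]\!]=[\![T]\!]$.

The typing rules constrain only top constructors and their probabilities in $\mathcal X$, equalities and dualities in $\mathcal X\cup\mathcal Y$, and values of $[\![\cdot]\!]$. Applying $\varphi$ therefore gives the required typing. □

*Proof of Theorem 5.1.* **Membership.** By Lemma D.1, we can guess the following data of polynomial size:

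- a graph of type constructors, with an involution on its session nodes that witnesses duality;
- the signatures and the contexts of the derivations, as maps to nodes of this graph;
- the clause used in each combination of types;
- for each session node, a path through continuations to a leaf.

Introduce real variables for the probability at each node and for its value $[\![\cdot]\!]$. Express equality of types as identity of nodes. This is sound, and it is complete because the graph can be chosen with one node per distinct type. The typing rules, the equality of probabilities at dual nodes, the equations for $[\![\cdot]\!]$ and the positivity of the guessed paths are then polynomial constraints. The guesses and their discrete checks can be encoded with variables restricted to $\{0,1\}$. So typability is in $\exists\mathbb R$.

To express PAST, also guess a set $V\ni A_0$ of process variables. Require $M_{AB}=0$ for $A\in V$ and $B\notin V$, and require a nonnegative solution of $v=\mathbf 1+Mv$ on $V$. By Theorem 3.4, this is satisfiable exactly for typable PAST programs. For such programs, the expected cost is the $A_0$-coordinate of the unique solution of $e=b^c+Me$ on $V$, and $\sigma_x$ is the probability in the type of $x$. Either can be compared with a rational number.

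**Hardness.** We use the following result [1]. It is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_k$ and $\xi_i\xi_j=1$ has a solution with all variables in $[\frac12,2]$.

Substitute $\xi_i=\frac12+\frac32p_i$, with $p_i\in[0,1]$. Adding dummy arguments if necessary, each equation becomes $G(p_i,p_j,p_k)=0$. Here $G$ is affine in each of its three arguments, and $|G|\le4$ on $\{0,1\}^3$. Take the definitions

$$V_i(x):=V_i\langle x\rangle,\qquad\mathit{Rd}(z):=z?().\mathsf{case}\,z\,[\mathsf{idle},\mathsf{idle}]$$

and, with $x$ fresh, the abbreviations

$$\mathit{out}(r)=\mathsf{inl}\,z\boxplus_r\mathsf{inr}\,z,\qquad\mathit{ask}_i(P,Q)=(x)(V_i\langle x\rangle\,|\,\mathsf{case}\,x\,[P,Q]),\qquad\mathit{test}(P)=(z)(z!().P\,|\,\mathit{Rd}\langle z\rangle).$$

For each equation, let $P_G$ be the complete binary tree whose three levels are $\mathit{ask}_i$, $\mathit{ask}_j$ and $\mathit{ask}_k$. Its leaf at $b\in\{0,1\}^3$, where 1 means left, is $\mathit{out}(\frac12+G(b)/8)$. Add a definition $H_G():=\mathit{test}(P_G)$ for each equation, and put $A_0():=\mathit{test}(\mathit{out}(\frac12))$.

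A name that has a session type and is not used must have type $\circ$. So in any typing, each $V_i$ that is asked has a signature $\circ\oplus_{p_i}\circ$, and its definition allows every $p_i\in[0,1]$. By the rule for branchings and the affinity of $G$, the process $P_G$ uses $z$ at type $\circ\oplus_q\circ$ with

$$q=\tfrac12+G(p_i,p_j,p_k)/8 .$$

The body of $A_0$ forces the signature of $\mathit{Rd}$ to be $?\circ.(\circ\,\&_{1/2}\,\circ)$. Hence $H_G$ is well typed exactly when $G(p_i,p_j,p_k)=0$. The program has a typing if and only if the system has a solution. □
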